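\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{A stable Hubbard model for bosonic atoms with blockade-induced
repulsive three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bosonic atoms in one internal state, held in an optical lattice
near a narrow resonance, can realize a Hubbard model with no two-body
interaction and a repulsive three-body interaction of first order in the
scattering length. Paul, Johnson, and Tiesinga proposed to cancel the pair
interaction at the zero-point energy of a lattice site and predicted a
residual attraction of second order. We solve this cancellation to all orders
in the two-channel model. Without atom-molecule forces the interaction energy
vanishes for every atom number, so the scattering length and effective range
do not determine the predicted attraction. With these forces we obtain the
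three-atom energy in closed form, with error bounds that include all excited
trap levels. When the atom-molecule shift exceeds the resonance width, a third
atom blocks the cancellation and the three-body strength saturates at three
times the background pair shift. This holds even for inelastic atom-molecule
collisions. The ratio of loss to interaction, typically of order one in earlier
molecular schemes, then tends to zero. Finally, we prove that the Hubbard model
does not collapse, and we derive a lower bound on the loss for any number of
molecular levels, which a single level attains.
\end{abstract}

\maketitle

In 2009 Johnson {\it et al.}~\cite{Johnson2009} showed that virtual excitations
to higher bands give bosons in an optical lattice an on-site three-body
interaction $U_3$. It was measured soon afterwards \cite{Will2010}, as a small
correction to the pair interaction $U_2$. Hubbard models in which $U_3$ dominates
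are sought for their Pfaffian-like states and pair superfluids
\cite{Paredes2007,Daley2009}.

Several proposals reach this regime by driving the atoms. Daley and Simon
\cite{Daley2014} used photon-assisted tunneling to shift selected occupations,
and Ref.~\cite{Hafezi2014} gave a related scheme for photons. Petrov
\cite{Petrov2014} coupled two hyperfine states and found an elastic repulsion of
first order in the scattering lengths. His scheme requires three scattering
lengths to obey a set of inequalities.

Paul, Johnson, and Tiesinga \cite{Paul2016} suggested a route with one internal
state and no drive. A pair in a lattice site collides at its zero-point energy,
where the effective-range term can cancel the scattering length. They predicted
a remaining three-body term that is of second order and attractive, and they
noted that such a model can collapse.

Other work on zero crossings has focused on the closed-channel molecule. Paredes
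{\it et al.}~\cite{Paredes2007} found, perturbatively and in one band, a $U_3$
proportional to the atom-molecule coupling. Pricoupenko and Petrov
\cite{Pricoupenko2019} solved the free-space three-body problem for any such
coupling in terms of an integral equation, and observed that the three-body force
vanishes without it. They also identified the obstacle. For a molecule of
van-der-Waals size, relaxation typically makes the loss as large as the
interaction, and their remedies call for dipolar shielding or halo molecules.

Here we remove this obstacle without protecting the molecule. Two observations
carry the argument. First, where $U_2=0$ the trapped atom-molecule Hamiltonian is
a sum of squares, which allows an exact treatment. Second, a third atom shifts and
broadens the molecular level. If the resonance is narrower than this shift, the
cancellation is switched off and no molecule forms. The result is $U_2=0$ and
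$U_3\to3U$, where $U$ is the pair shift away from resonance. The idea of an
occupation-selective shift comes from Refs.~\cite{Daley2014,Hafezi2014}, and that
of blocking a transition by loss from Ref.~\cite{Daley2009}. To our knowledge the
all-order trap solution, the elastic limit, and the bounds below are new.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:cancel} solves the
cancellation for all atom numbers. In Sec.~\ref{sec:block} we derive the
three-atom energy. Section~\ref{sec:hubbard} obtains the Hubbard model and proves
its stability, and Sec.~\ref{sec:FB} gives estimates for four species.
Section~\ref{sec:recomb} discusses detection and derives the loss bound.

\section{Two-channel model for low-energy collisions in an optical lattice site}
\label{sec:model}

As in Ref.~\cite{Paul2016}, a site is an isotropic harmonic trap with frequency
$\omega$ and length $\ell=\sqrt{\hbar/(m\omega)}$. Energies are in units of
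$\hbar\omega$. The energy $E_n$ of $n$ atoms is measured from $3n/2$, so that
$U_2=E_2$ and $E_3-3E_2=U_3-i\Gamma_3/2$, where $\Gamma_3$ is the loss width.

For scattering length $a$ and effective range $r_e$, let
$\xi=\sqrt{2/\pi}\,a/\ell$ and $\epsilon=\sqrt{2/\pi}\,r_ea^2/(2\ell^3)$.
Reference~\cite{Paul2016} used a pseudo-potential to second order and found that
$U_2=0$ for $\epsilon=-2\xi/3$, with
\begin{equation}
U_3=-\frac{16}{9\sqrt3}\,\xi^2=-\frac{4}{\sqrt3}\,\epsilon^2\,.
\label{eq:old}
\end{equation}

We keep the molecule explicitly, with fields $\psi$ for atoms and $\phi$ for
molecules. The molecule has twice the mass and polarizability of an atom, and
hence the same trap frequency. The Hamiltonian is $H=H_0+V$, with
\begin{align}
H_0&=K+\int d^3R\,\big[\lambda P^\dagger P
+\alpha(\phi^\dagger P+P^\dagger\phi)+\nu_0\phi^\dagger\phi\big],\nonumber\\
V&=w\int d^3R\,A^\dagger A\,,
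\label{eq:H}
\end{align}
where $K$ counts the vibrational quanta of all particles and
\begin{align*}
P(\vec R)&=\frac1{\sqrt2}\int d^3r\,\chi(r)\,
\psi(\vec R+\tfrac12\vec r)\,\psi(\vec R-\tfrac12\vec r)\,,\\
A(\vec R)&=\int d^3r\,\chi'(r)\,
\psi(\vec R+\tfrac23\vec r)\,\phi(\vec R-\tfrac13\vec r)\,.
\end{align*}
The detuning $\nu_0$ is the internal energy of the molecule minus the relative
zero-point energy $3/2$. The atom-molecule coupling $w$ has
${\rm Im}\,w\le0$ to describe relaxation. We take a repulsive background,
$\lambda>0$, and choose the phase of $\phi$ so that $\alpha>0$.

Let $|k\rangle$ be the relative $s$-wave oscillator state with $2k$ quanta. In
scaled coordinates its wavefunction is
$\varphi_k(x)=\varphi_0(x)L_k^{1/2}(x^2)/\sqrt{c_k}$, with Laguerre polynomial
$L_k^{1/2}$ and $c_k=\binom{k+1/2}{k}$. We use Gaussian form factors, whose
components are $\chi_k=\sqrt{c_k}\,\rho^k$ and $\chi'_k=\sqrt{c_k}\,\rho'^{\,k}$
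with $0<\rho,\rho'<1$. All bounds below are uniform up to the contact limit
$\rho,\rho'\to1$.

With $\Sigma(E)=\sum_{k\ge1}\chi_k^2/(2k-E)$, and $\Sigma'(E)$ defined likewise
from $\chi'$, the renormalized couplings are
\begin{equation}
\frac1U=\frac1\lambda+\Sigma(0)\,,\qquad \frac1W=\frac1w+\Sigma'(0)\,.
\label{eq:UW}
\end{equation}
Both are measurable. The shift of an atom pair far from resonance solves
$1/E=1/\lambda+\Sigma(E)$ and therefore equals $U+O(U^3)$. In the same way $W$ is
the complex shift of an atom-molecule pair. For short ranges and to leading order
\cite{Busch1998},
\begin{equation}
U=\sqrt{\frac2\pi}\,\frac{a_{\rm bg}}{\ell}\,,\qquad
W=\sqrt{\frac{8}{3\pi}}\,\frac{a_{\rm am}}{\ell}\,,
\label{eq:lengths}
\end{equation}
where $a_{\rm bg}$ and $a_{\rm am}$ are the background and atom-molecule
scattering lengths.

\section{Cancellation of the two-body interaction to all orders}
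\label{sec:cancel}

For two atoms, eliminating the molecule replaces $\lambda$ by
$\lambda(E)=\lambda+\alpha^2/(E-\nu_0)$. A zero-energy relative state $|v\rangle$
obeys $K|v\rangle+\lambda(0)|\chi\rangle\langle\chi|v\rangle=0$. Projection on
$|0\rangle$ gives $\lambda(0)\langle\chi|v\rangle=0$. Then $K|v\rangle=0$, so
$|v\rangle\propto|0\rangle$ and $\langle\chi|v\rangle\ne0$. Thus $U_2=0$ precisely
when $\lambda(0)=0$, or $\nu_0=\alpha^2/\lambda$. We assume this from now on. It
lets us complete the square,
\begin{equation}
H_0=K+\lambda\int d^3R\,Q^\dagger Q\,,\qquad Q=P+\phi/\sqrt\zeta\,,
\label{eq:square}
\end{equation}
with $\zeta=\lambda^2/\alpha^2$.

Let $b$ and $d$ annihilate an atom and a molecule in their trap ground states
$\varphi_b$ and $\varphi_d$. These Gaussians satisfy
\[
\varphi_b(\vec R+\tfrac12\vec r)\,\varphi_b(\vec R-\tfrac12\vec r)
=\varphi_d(\vec R)\,\varphi_0(\vec r)\,.
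\]
On states with $K=0$ we therefore have
$Q(\vec R)=\varphi_d(\vec R)\,(b^2/\sqrt2+d/\sqrt\zeta)$. This operator
annihilates the coherent state
$\exp(zb^\dagger-\sqrt{\zeta/2}\,z^2d^\dagger)|{\rm vac}\rangle$ for every $z$,
and hence each of its $n$-atom components
\begin{equation}
|D_n\rangle\propto\sum_{j\le n/2}\frac{(-\sqrt{\zeta/2})^j}{j!\,(n-2j)!}\,
(b^\dagger)^{n-2j}(d^\dagger)^j|{\rm vac}\rangle\,.
\label{eq:dark}
\end{equation}
Both terms of Eq.~\ref{eq:square} are non-negative and vanish on $|D_n\rangle$.
The zero mode is unique, as $Q=0$ fixes the amplitude for $j+1$ molecules from
that for $j$. The molecular probability is $\zeta/(1+\zeta)$ in $|D_2\rangle$ and
$Z=3\zeta/(1+3\zeta)$ in $|D_3\rangle$.

Two exact statements follow. {\it If $w=0$, then $E_n=0$ for all $n$. If $w>0$,
then $E_2=0$ and $E_n>0$ for all $n\ge3$.} For the second, note that $H\ge0$ has a
discrete spectrum and that a zero mode would have to be $|D_n\rangle$. But
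$A|D_n\rangle\propto|D_{n-3}\rangle\ne0$. The first statement extends the
free-space observation of Ref.~\cite{Pricoupenko2019} to a trap and to any atom
number.

The construction also works for several molecular levels $s$ that share $\chi$
and have detunings $\nu_s\ne0$ of either sign. Then $U_2=0$ requires
$\lambda=\sum_s\alpha_s^2/\nu_s$, and
$H_0=K+\sum_s(\alpha_s^2/\nu_s)\int Q_s^\dagger Q_s$ with
$Q_s=P+(\nu_s/\alpha_s)\phi_s$. One coherent amplitude per level again gives
$H_0|D_n\rangle=0$.

We can now compare with Eq.~\ref{eq:old}. The renormalized pair coupling, defined
by $1/u(E)=1/\lambda(E)+\Sigma(0)$, is
\begin{equation}
u(E)=U\,\frac{E}{E-\nu}\,,\qquad \nu=U/\zeta\,.
\end{equation}
To leading order it is $\sqrt{2/\pi}/\ell$ times the scattering length at
collision energy $3/2+E$. Thus $\nu$ is the resonance width in energy, called
$\Gamma_0$ in Ref.~\cite{Paul2016}. For $\nu\gg1$ we have $u\approx-\zeta E$, so
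that $\xi=3\zeta/2$ and $\epsilon=-\zeta$. The condition for Eq.~\ref{eq:old} is
met and it predicts $U_3=-4\zeta^2/\sqrt3$. The exact value for $w=0$ is zero.

The difference is an off-shell effect. The Hermitian effective-range operator has
matrix elements $V_{k0}=\sqrt{c_k}\,[\xi+(k+3/2)\epsilon]$, which become
$\sqrt{c_k}\,k\epsilon$ at the cancellation. The second-order three-body sum
$-3\sum_{k\ge1}4^{-k}V_{k0}^2/k$ then gives Eq.~\ref{eq:old}. For a resonance the
corresponding elements are proportional to $u(0)=0$. Off-shell terms of this kind
can be traded for three-body contact terms \cite{Furnstahl2001}.
Equation~\ref{eq:old} is therefore a property of the chosen pseudo-potential, and
is not implied by $a$ and $r_e$.

\section{Atom-molecule blockade}\label{sec:block}

We next solve for three atoms with complex $w$, by the source-function method of
Refs.~\cite{Kestner2007,Pricoupenko2019}. The center of mass is in its ground
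state and the angular momentum is zero, so $K=0,2,4,\dots$. A state $\Psi$ has a
symmetric atomic part $\Psi_b(\vec x,\vec y)$ and a molecular part
$\Psi_d(\vec y)$. The scaled Jacobi vector $\vec x$ joins two atoms, and $\vec y$
joins the pair or molecule to the third. Then
$H=K+\lambda Q^\dagger Q+wA^\dagger A$, where
\[
Q\Psi=\sqrt3\,\langle\chi|\Psi_b\rangle_x+\Psi_d/\sqrt\zeta
\]
is a function of $y$ and $A\Psi=\langle\chi'|\Psi_d\rangle$ is a number.

Define the sources $f=\lambda Q\Psi=\sum_jf_j|j\rangle$ and $f'=wA\Psi$. For
$0<|E|\le1$ the Schr\"odinger equation reads
$\Psi=(\Pi/E-G)(Q^\dagger f+A^\dagger f')$, where $\Pi$ projects on $K=0$ and
$G=(1-\Pi)/(K-E)$. Applying $Q$ and $A$ gives
\begin{equation}
\begin{pmatrix}\lambda^{-1}+QGQ^\dagger&QGA^\dagger\\
AGQ^\dagger&w^{-1}+\Sigma'\end{pmatrix}
\begin{pmatrix}f\\f'\end{pmatrix}
=\frac{\cal N}{E}\begin{pmatrix}f_0\\f'\end{pmatrix}.
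\label{eq:source}
\end{equation}
The right-hand side has no components with $j\ge1$, and
\[
{\cal N}=\begin{pmatrix}3+\zeta^{-1}&\zeta^{-1/2}\\ \zeta^{-1/2}&1\end{pmatrix}.
\]

The vector $QGA^\dagger$ has components $Y_0=0$ and
$Y_j=\zeta^{-1/2}\chi'_j/(2j-E)$ for $j\ge1$. In the atomic sector
$QGQ^\dagger=\langle\chi|(1+2{\cal C})G|\chi\rangle_x$, where the cyclic
permutation ${\cal C}$ rotates $(\vec x,\vec y)$ by $2\pi/3$ and conserves $K$. At
$\vec x=0$ the state ${\cal C}|k,0\rangle$ equals
$\varphi_0(0)\varphi_0(y)L_k^{1/2}(3y^2/4)/\sqrt{c_k}$. The multiplication
formula \cite{DLMF} gives
\begin{align*}
L_k^{1/2}(\tfrac34y^2)&=\sum_{j=0}^kB_{kj}L_j^{1/2}(y^2)\,,\\
B_{kj}&=\binom{k+1/2}{k-j}\Big(\frac34\Big)^j\Big(\frac14\Big)^{k-j}.
\end{align*}
Since $\varphi_k(0)=\sqrt{c_k}\,\varphi_0(0)$, it follows that
$\sqrt{c_{k-j}}\,\langle k-j,j|{\cal C}|k,0\rangle=B_{kj}\sqrt{c_j/c_k}$. Hence
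$\langle j|QGQ^\dagger|0\rangle=\delta_{j0}\Sigma(E)+X_j$, with
\begin{equation}
X_j(E)=2\sqrt{c_j}\sum_{k\ge\max(j,1)}\frac{\rho^{2k-j}B_{kj}}{2k-E}\,.
\end{equation}
In particular $\kappa\equiv X_0(0)=\sum_{k\ge1}c_k(\rho^2/4)^k/k$. It increases
with $\rho$ to the contact value
\[
\kappa=\frac4{\sqrt3}-2+2\log\frac4{2+\sqrt3}=0.448\ldots
\]

Let $M$ be the block of $\lambda^{-1}+QGQ^\dagger$ with $j\ge1$. The Hermitian
part of $G$ is non-negative for $|E|\le1$. Therefore $M$ is invertible and
$\|M^{-1}\|\le\lambda$. Eliminating the $f_j$ with $j\ge1$ from
Eq.~\ref{eq:source} leaves the exact eigenvalue condition
\begin{equation}
\det\!\left[{\cal N}-E\begin{pmatrix}U^{-1}+\kappa&0\\0&W^{-1}\end{pmatrix}
-E\Delta(E)\right]=0\,,
\label{eq:secular}
\end{equation}
where, with $X$ and $Y$ restricted to $j\ge1$,
\begin{align*}
\Delta_{11}&=\Sigma(E)-\Sigma(0)+X_0(E)-\kappa-X^TM^{-1}X\,,\\
\Delta_{22}&=\Sigma'(E)-\Sigma'(0)-Y^TM^{-1}Y\,,\\
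\Delta_{12}&=\Delta_{21}=-X^TM^{-1}Y\,.
\end{align*}

These remainders can be bounded explicitly. From $c_1=3/2$ and
$c_{k+1}/c_k=1+1/(2k+2)\le\sqrt{1+1/k}$ we get $c_k\le\frac32\sqrt k$, and so
$\sum_{k\ge1}c_k/k^2<4$. We also have $|2k-E|\ge k$, and the binomial series gives
$\sum_{k\ge j}B_{kj}=(4/3)^{3/2}$. Consequently
$|X_j|\le2(4/3)^{3/2}\sqrt{c_j}/j$, so that $\|X\|^2<38$, while
$\|Y\|^2<4/\zeta$. Finally, $|(2k-E)^{-1}-(2k)^{-1}|\le|E|/(2k^2)$. Thus $\Sigma$
and $\Sigma'$ change by at most $2|E|$, and $X_0$ by at most $\kappa|E|$. We
conclude that
\begin{gather}
|\Delta_{11}|\le3|E|+38\lambda\,,\qquad|\Delta_{12}|\le13\lambda/\sqrt\zeta\,,
\nonumber\\
|\Delta_{22}|\le2|E|+4\lambda/\zeta\,,
\label{eq:bounds}
\end{gather}
for all ranges and all complex $w$.

Without $\Delta$, Eq.~\ref{eq:secular} becomes our central result,
\begin{equation}
E^2-(3\tilde U+\tilde\nu+W)\,E+3\tilde UW=0\,,
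\label{eq:main}
\end{equation}
with $\tilde U=U/(1+\kappa U)$ and $\tilde\nu=\tilde U/\zeta$. To find its error,
let $U$, $\nu$, and $W$ be proportional to a small number $\eta$, which is a
scattering length over $\ell$. We assume $\lambda=O(U)$, which only excludes the
limit of infinitely strong background repulsion. For $E=O(\eta)$,
Eq.~\ref{eq:bounds} gives $E\Delta=O(\eta^2)$, while the other entries in
Eq.~\ref{eq:secular} are of order one. The determinant is analytic in $E$. By
Rouch\'e's theorem, {\it the two eigenvalues of order $\eta$ equal the roots of
Eq.~\ref{eq:main} up to $O(\eta^3)$}, provided the roots are distinct at leading
order. No expansion in $\zeta$ or $W/\nu$ has been made.

We call the root of smaller modulus $E_3$. For $|W|\ll3U+\nu$ it is
$E_3\approx ZW$. At small $\zeta$ this is the known result $3\zeta W$
\cite{Paredes2007,Pricoupenko2019}, which has the same complex phase as $W$. In
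the opposite limit, $\beta\equiv(3U+\nu)/|W|\ll1$, we find
\begin{equation}
E_3=3\tilde U\left[1-\frac{\tilde\nu}{W}+O(\beta^2)\right].
\label{eq:blockade}
\end{equation}
At leading order this gives
\begin{equation}
U_3=3\sqrt{\frac2\pi}\,\frac{a_{\rm bg}}{\ell}\,,\qquad
\frac{\Gamma_3}{U_3}=2\nu\,{\rm Im}\frac1W\le2\beta\,.
\label{eq:result}
\end{equation}
The interaction is repulsive, of first order, and elastic as $\beta\to0$. It does
not depend on the magnitude or phase of $a_{\rm am}$, which is usually unknown. A
purely imaginary $W$ blocks the cancellation as well as a real one.

As a check, $3\tilde U=3U-3\kappa U^2+\cdots$ should be the energy of three atoms
without a resonance. Indeed, $-3\kappa=-1.344$ is the three-body coefficient of
Ref.~\cite{Johnson2009}.

\section{Hubbard model and stability}\label{sec:hubbard}

We now add tunneling $J$ on a cubic lattice. Unlike the previous sections, this
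one uses the lowest-band approximation, which is accurate to first order in
$\eta$ and does not need a harmonic site. Neglecting the much slower tunneling of
molecules, we have \cite{Paredes2007}
\begin{align}
H_L&=J\sum_{\langle ij\rangle}(b_i-b_j)^\dagger(b_i-b_j)+\sum_ih_i\,,
\label{eq:lattice}\\
h&=UQ^\dagger Q+Wn_bn_d+\tfrac12W'n_d(n_d-1)\,.\nonumber
\end{align}
Here $Q=b^2/\sqrt2+d/\sqrt\zeta$, $W'$ is the molecule-molecule shift, and
$n=n_b+2n_d$ counts the atoms on a site. The diagonal part of the first sum is a
constant plus a retuning of the molecule by $-12J$. With this choice every
$b_i-b_j$ and $Q_i$ annihilates the uniform version of the coherent state of
Sec.~\ref{sec:cancel}. Its two-atom component is an eigenstate with no scattered
wave. The lattice scattering length thus vanishes exactly for any $J$.

A Hubbard model for atoms alone emerges for $\zeta\ll1$ and $J=O(U)$. Let
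${\rm Re}\,W,{\rm Re}\,W'\ge0$ and fix the lattice size and atom number. The terms
$\nu n_d+Wn_bn_d+\frac12W'n_d(n_d-1)$ vanish on states without molecules and have
modulus at least $\nu$ on all others. Conversion is of order $\sqrt\zeta\,\nu$,
and the remaining terms are of order $\zeta\nu$.

Second-order perturbation theory in the conversion shifts a site with $n$ atoms by
$-\binom n2U\nu/[\nu+(n-2)W]$. Odd orders vanish because each conversion changes
the molecule number by one. Up to a constant and an error $O(\zeta U)$, uniform in
$W$ and $W'$, we obtain
\begin{gather}
H_{\rm eff}=-J\sum_{\langle ij\rangle}(b_i^\dagger b_j+{\rm h.c.})+\sum_iE_{n_i}\,,
\nonumber\\
E_n=U\binom n2\frac{(n-2)W}{\nu+(n-2)W}\,.
\label{eq:En}
\end{gather}
The tunneling is unmodified. For $|W|\ll\nu$ the on-site energy is
$3\zeta W\binom n3$. In the blockade regime $U\ll\nu\ll|W|$ it is real, with
$E_2=0$ and $E_n=U\binom n2$ for $n\ge3$. Hence $U_3=3U$, accompanied by a
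four-body term $U_4=E_4-4E_3=-6U$.

Despite this negative coefficient, Eq.~\ref{eq:lattice} is stable for every
$\zeta$. Let $W,W'>0$; for complex values the argument applies to the Hermitian
part. Set $W_0=\min(W,W'/4)$. For $n\ge3$ let $t=W_0(n-2)$ and
$\theta=t/(t+2\nu)$. The last two terms of $h$ are at least $tn_d$. The
non-negative square of
$\sqrt{1-\theta}\,b^2/\sqrt2+d/\sqrt{(1-\theta)\zeta}$ shows that
\[
UQ^\dagger Q\ge\theta U\binom{n_b}2-\frac{\theta}{1-\theta}\,\nu n_d\,.
\]
Together these give $h\ge\theta U\binom{n_b}2+tn_d/2$. Either $n_b\ge n/2$ or
$n_d>n/4$, and $\theta\ge W_0/(W_0+2\nu)$. Therefore
\begin{equation}
h\ge Cn(n-2)\,,\qquad
C=\frac{W_0}8\min\Big(1,\frac U{W_0+2\nu}\Big),
\label{eq:stable}
\end{equation}
which also holds for $n\le2$ because $h\ge0$.

For $N$ atoms at filling at most two, a product of the states $|D_0\rangle$,
$|D_1\rangle$, and $|D_2\rangle$ has energy at most $6JN$. By Eq.~\ref{eq:stable}
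the ground state then obeys
\[
\sum_i\langle n_i^2\rangle\le(2+6J/C)\,N
\]
for any lattice size. A higher filling only changes the constant. In contrast,
Eq.~\ref{eq:old} gives an energy of order $-N^3$ to the state with all atoms on
one site.

\section{Feshbach resonances}\label{sec:FB}

Table~\ref{tab:res} evaluates Eq.~\ref{eq:main} at leading order, $\kappa=0$. For
$a_{\rm am}$ we assume the universal value $\bar a_{\rm am}(1-i)$ for complete
loss at short range \cite{Idziaszek2010}. Doubling the van-der-Waals coefficient
and changing the reduced mass gives $\bar a_{\rm am}=(8/3)^{1/4}\bar a$, where
$\bar a$ is the atomic mean scattering length \cite{Chin2010}. The entries are
therefore estimates.

\begin{table}[b]
\caption{Three-body strength and loss width at $U_2=0$. Energies divided by $h$,
and $\omega/2\pi$, are in kHz. The Na data are from Ref.~\cite{Paul2016} and the
Rb data from Ref.~\cite{Syassen2007}. In the last two rows $\nu$ is set by a
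coupling field.}
\label{tab:res}
\begin{tabular}{l|c|c|c|c||c|c}
&$\omega/2\pi$&$U$&$\nu$&${\rm Re}\,W$&$U_3$&$\Gamma_3$\\\hline
$^{23}$Na, 853 G&50&1.42&11.6&1.43&0.38&0.67\\
$^{87}$Rb, 414 G&50&4.41&1.68&5.10&4.7&8.2\\\hline
$^{39}$K&50&0.040&0.20&2.67&0.12&0.009\\
$^{88}$Sr&70&0.059&0.30&7.8&0.17&0.007
\end{tabular}
\end{table}

The first two rows are magnetic resonances. Both give a repulsion, where
Eq.~\ref{eq:old} always gives an attraction. Neither is in the blockade regime,
and their loss is comparable to $U_3$.

The blockade needs $a_{\rm bg}\ll|a_{\rm am}|$ and a small width. We have not
identified a purely magnetic resonance with both properties. They can be set
independently if a radio-frequency or Raman field couples the pair to a bound
level \cite{Ryu2005}. Equation~\ref{eq:H} then holds in the rotating frame, and
the field intensity sets $\nu$.

For $^{39}$K we take $a_{\rm bg}=1.4a_0$, with Bohr radius $a_0$, near a broad
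zero crossing. For $^{88}$Sr, Ref.~\cite{Paul2016} found that the pair shift
passes through zero at $\omega/2\pi=50$ kHz. At 70 kHz the same formula gives
$U/h\approx59$ Hz, so the zero-point energy itself supplies the repulsive
background. With $\zeta=0.2$ the ratio $U_3/\Gamma_3$ is about 13 for K and 26 for
Sr, compared with $1/2$ in the perturbative regime. The Sr strength is about a
thousand times the magnitude of the $-0.15$ Hz predicted in Ref.~\cite{Paul2016}.

\section{Detection and three-body recombination}\label{sec:recomb}

\subsection{Detection of the blockade}

Occupation-resolved spectroscopy or collapse and revival \cite{Will2010} can
measure $E_2$ and $E_3$ separately. As the resonance is tuned to the cancellation,
$E_2$ drops from $U$ to zero while $E_3$ stays near $3U$. A detuning error
$\delta$ gives $U_2=\delta\zeta/(1+\zeta)$ to first order, so $|\delta|\ll3\nu$ is
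sufficient for $|U_2|\ll U_3$. This favors a molecular level with a small
differential magnetic moment.

\subsection{Three-body recombination}

The loss obeys an exact relation. Consider any number of molecular levels, with
$V=\sum_sw_sA_s^\dagger A_s$. By Eq.~\ref{eq:UW},
$\gamma_s\equiv{\rm Im}(1/W_s)={\rm Im}(1/w_s)$, which we take to be positive. Let
$\Psi$ be a normalized three-atom eigenstate with energy $E_3$, and let
$F=|\langle D_3|\Psi\rangle|^2$. The probability of level $s$ in $|D_3\rangle$ is
$Z_s=|A_sD_3|^2$.

The operator $H_0$ is Hermitian and annihilates $|D_3\rangle$. Projecting the
Schr\"odinger equation on $\Psi$ and on $|D_3\rangle$ therefore gives
\begin{align*}
\Gamma_3/2&=\sum_s\gamma_s\,|w_sA_s\Psi|^2\,,\\
E_3\langle D_3|\Psi\rangle&=\sum_s(A_sD_3)^*\,w_sA_s\Psi\,.
\end{align*}
The Cauchy-Schwarz inequality now yields
\begin{equation}
\Gamma_3\ge\frac{2F\,|E_3|^2}{\sum_sZ_s/\gamma_s}\,,
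\label{eq:loss}
\end{equation}
{\it with equality for a single level}. No expansion is involved.

In the blockade limit $F/Z=1/(3\zeta)$, and Eq.~\ref{eq:loss} reproduces
Eq.~\ref{eq:result}. At given $|E_3|$, $F$, and total molecular probability, no
combination of levels has less loss than the level with the smallest $\gamma_s$
has alone. The price of an elastic interaction is also fixed, since
$U_3^2/\Gamma_3\approx3\zeta/(2\gamma)$.

Our model omits the direct short-range three-atom amplitude, which is of order
$(\bar a/\ell)^4$ \cite{Tan2008}. The recombination estimate of
Ref.~\cite{Paul2016} puts its loss width at 0.06 Hz for K and 1.5 Hz for Sr, below
the tabulated values. Spontaneous decay of the molecule and scattering of the
coupling light are not included.

\section{Conclusion}

We have solved the zero-point-energy cancellation of Ref.~\cite{Paul2016} within
the two-channel model. By itself it cancels the interaction of every number of
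atoms. The three-body strength arises from atom-molecule collisions and is given
by Eq.~\ref{eq:main}, with controlled errors from all excited trap levels.

For a sufficiently narrow resonance these collisions block the cancellation. The
second-order attraction is replaced by a first-order repulsion, the Hubbard model
is stable, and the relative loss tends to zero even if every short-range
atom-molecule encounter is inelastic.

At the tabulated parameters the two-state scheme of Ref.~\cite{Petrov2014} has
less loss, for species that meet its conditions on three scattering lengths. The
present scheme needs one atomic state and a small background scattering length,
and for small $\zeta$ it leaves the tunneling unchanged. Finding a magnetic
resonance in the blockade regime would make it entirely static.

\end{document}
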